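\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\Pt}{\mathcal P_{\sT,\theta}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Global Projective Rigidity of Branched Circle Packings}
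\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a branched circle packing on a closed surface is determined by its nerve and its holonomy, among packings whose branching satisfies the inequalities of the Koebe--Andreev--Thurston theorem. Under the same inequalities, the packings with given nerve and branching form a manifold, which the holonomy map embeds properly in the character variety. Cone points are also allowed. The conclusions can fail as soon as one inequality becomes an equality. In particular, the resulting bound $2g-3$ on the total branching in genus $g$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Koebe--Andreev--Thurston theorem \cite{Th} realizes a triangulation of a closed surface of genus $g\ge2$, simplicial in the universal cover, as the tangency pattern of a circle packing on a hyperbolic surface. Kojima, Mizushima and Tan \cite{KMT} proposed to deform this packing through complex projective structures. Bonsante and Wolf \cite{BW} proved that the resulting moduli space is a manifold of dimension $6g-6$, on which the holonomy map is an immersion.

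The classical theorem also produces \emph{branched} packings, in which the neighbors of a disk may wind around it several times, and more generally packings with a cone point in each disk. Do the manifold structure and the rigidity persist throughout this range? Is the rigidity global? We answer both questions affirmatively, and show that the answers change on the boundary of the range.

Let $\Sigma$ be a closed connected oriented surface of any genus $g$. Let $\sT$ be a triangulation of $\Sigma$, possibly with loops and multiple edges, with vertex, edge and face sets $V,E,F$. A \emph{packing with nerve $\sT$} assigns round disks in $\CP$ to the ideal vertices of the lift of $\sT$ to the universal cover of $\Sigma\setminus V$. Adjacent disks must be tangent, and the assignment must be equivariant under a holonomy representation. Cross ratios identify the M\"obius classes of packings with $\R^E$. At each vertex $v$ a packing has an \emph{angle} $\theta_v\geq0$, which measures how far the neighbors travel around the disk. For $\theta\in(0,\infty)^V$, let $\Pt\subset\R^E$ consist of the packings with angles $\theta$ whose monodromy around each vertex is a rotation, possibly trivial. Section~\ref{sec:nerve} gives the precise definitions. Ordinary packings of projective surfaces correspond to $\theta\equiv2\pi$. Packings with branching orders $\beta_v\in\Z_{\geq0}$ correspond to $\theta=2\pi(1+\beta)$.

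For $I\subset V$, let $F(I)$ be the set of faces with at least one vertex in $I$. We call $\theta$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{v\in I}\theta_v<\pi\,|F(I)|\qquad\text{for every nonempty }I\subset V.
\end{equation}
This is exactly the condition for a hyperbolic cone surface to carry a packing with nerve $\sT$ and angles $\theta$ (Proposition~\ref{pr:KAT}). Let $\sX$ be the manifold of conjugacy classes of non-elementary representations $\pi_1(\Sigma\setminus V)\to\PSL(2,\C)$.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\infty)^V$ be admissible, and let $n$ be the number of vertices with $\theta_v\notin2\pi\Z$.
\begin{enumerate}[(i)]
\item $\Pt$ is a nonempty real analytic submanifold of $\R^E$ of dimension $6g-6+2n$.
\item Its points have non-elementary holonomy, and the holonomy map $\Hol:\Pt\to\sX$ is a proper injective immersion.
\item Distinct admissible $\theta$ give disjoint images $\Hol(\Pt)$.
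\item If $n=0$, the image is a closed submanifold of the non-elementary character variety of $\pi_1(\Sigma)$, Lagrangian for the imaginary part of Goldman's form.
\end{enumerate}
\end{thm}

For the triangulations considered in \cite{BW}, the classical theorem shows that $\theta\equiv2\pi$ is admissible. So Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{BW}. The injectivity statements come from an inequality that needs no hypothesis on the angles.

\begin{thm}\label{thm:compare}
Suppose that two packings with nerve $\sT$ and angles $\theta,\theta'$ have the same holonomy representation. Let $I\subset V$ be the set of vertices at which their disks differ. Then
\[
\sum_{v\in I}\frac{\theta_v+\theta'_v}{2}\ \ge\ \pi\,|F(I)|.
\]
\end{thm}

For a branched packing, the case $I=V$ of \eqref{eq:adm} says that the total branching $|\beta|=\sum_v\beta_v$ is at most $2g-3$. Neither this bound nor the local inequalities can be relaxed.

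\begin{thm}\label{thm:sharp}
There are simplicial triangulations $\sT$ and angles $\theta=2\pi(1+\beta)$ of each of the following kinds.
\begin{enumerate}[(a)]
\item The genus is any given $g\ge2$, we have $|\beta|=2g-2$, and \eqref{eq:adm} holds for all $I\ne V$. The set $\Pt$ is not a submanifold of $\R^E$, and it contains two distinct points with the same non-elementary holonomy.
\item The inequality \eqref{eq:adm} holds for all $I$ except one singleton, for which it is an equality. The set $\Pt$ contains a line on which the holonomy is constant and non-elementary.
\end{enumerate}
\end{thm}

We do not claim that rigidity fails for every inadmissible $\theta$. We also leave open whether $\Pt$ is a cell, or even connected, for every admissible $\theta$.

\subsection{Discussion of the literature}
The cross ratio description of packings is taken from \cite{KMT}, where injectivity of the holonomy map is proved for unbranched packings by a single disk. Schlenker \cite{Sch} extended the theorem of Bonsante and Wolf to Delaunay circle patterns, and showed that the immersion is Lagrangian. The Kojima--Mizushima--Tan conjecture asserts that unbranched packings with a given nerve are parametrized by their conformal structures. Schlenker and Yarmola \cite{SY} proved that the map to Teichm\"uller space is proper, Lam \cite{Lam} studied it on tori, and Li and Xiang \cite{LX} have recently proposed a proof of the conjecture. All these results concern unbranched configurations without cone points, and none is used in the proof of Theorem~\ref{thm:main}.

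The inequalities \eqref{eq:adm} go back to Thurston \cite{Th}; see also \cite{CdV,CL}. They imply that a cycle of $k$ edges bounding a disk encloses branching at most $(k-3)/2$, a condition familiar from the work of Dubejko \cite{Du} and of Bowers and Stephenson \cite{BS}.

Theorem~\ref{thm:main} has a continuous analogue. Branched projective structures on a fixed Riemann surface, with a fixed branching divisor of even degree less than $2g-2$, form Lagrangian leaves in the space of flat connections. Their closedness was conjectured by Simpson and proved by Dimakis and Schulz \cite{DS}. Our example at $|\beta|=2g-2$ was suggested by the genus two systems studied in \cite{CDHL}.

\subsection{Discussion of methods}
Each failure of the theorem is turned into real weights on the corners of $\sT$. For some $I\subset V$, the weights vanish at vertices outside $I$ and add up to at least $\pi$ in each face of $F(I)$. Hence
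\begin{equation}\label{eq:count}
\sum_{v\in I}(\text{total weight at }v)\ \ge\ \pi\,|F(I)|.
\end{equation}
We then bound the left side by the angles, contradicting \eqref{eq:adm}.

For infinitesimal deformations the weights count sign changes. This is the inversion count that \cite{BW} adapts from Pak \cite{Pak} and Schramm \cite{Schr}. As in \cite{BW}, a single vanishing theorem gives both the manifold structure and the immersion. For a diverging sequence the weights are limits of angles, as in Thurston's existence proof.

To compare two packings, we use the M\"obius map carrying a triple of disks of the first to the corresponding triple of the second. The weights are angles seen from the fixed points of this map. The model is the fixed point index method of He and Schramm \cite{HS}. That method normally moves one packing into general position, which here would destroy equivariance. Instead we follow the argument of a determinant modulo $\pi$. It extends across the zeros of the determinant, apart from jumps which cancel in pairs.

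\subsection{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:nerve} set up angles and coordinates. Section~\ref{sec:vanish} proves the vanishing theorem, which is applied in Sections~\ref{sec:manifold} and~\ref{sec:local}. Section~\ref{sec:global} proves Theorem~\ref{thm:compare}, Section~\ref{sec:proper} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Triples of tangent disks}
We use the coordinate $\zeta=\xi_1/\xi_2$ on $\CP$. Disks are open and round. Two disks are \emph{tangent} if they are disjoint and their closures share exactly one point. The standard triple of mutually tangent disks is
\[
\Delta_1=\{\im\zeta>0\},\qquad \Delta_2=\{\im\zeta<-1\},\qquad \Delta_3=\{|\zeta+i/2|<1/2\}.
\]
Sending the tangency points to $\infty,0,-i$ shows that every ordered triple of mutually tangent disks is the image of this one under a unique M\"obius map.

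The map $R(\zeta)=1/\zeta-i$ sends $\Delta_j$ to $\Delta_{j+1}$, with indices modulo $3$. Put $\alpha_1=[-\infty,0]$, $\alpha_2=R\alpha_1$ and $\alpha_3=R^2\alpha_1$, and orient $\alpha_j$ as part of $\partial\Delta_j$. These arcs bound the left one, $T$, of the two triangular regions complementary to the triple.

\subsection{Angles seen from a point}
Let $\alpha$ be an arc of an oriented circle, and let $r\in\CP$. Define $\phi(\alpha,r)$ as the total signed curvature of $\alpha$ in an affine chart with $r$ at infinity. It is zero if $r$ lies on the circle. Otherwise its absolute value is the angle that $\alpha$ subtends at the Euclidean center. The function $\phi$ is M\"obius invariant.

Abbreviate $\phi(r)=\phi(\alpha_1,r)$. Using the chart $1/(\zeta-r)$, we find
\begin{equation}\label{eq:phi}
\phi(r)=-2\,\bigl[\arg(\zeta-r)\bigr]_{\zeta=-\infty}^{\zeta=0}\qquad(r\notin\RP).
\end{equation}
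In particular $\phi(\bar r)=-\phi(r)$. The function $|\phi|$ is lower semicontinuous, since it is continuous off $\RP$ and zero on $\RP$.

\begin{lemma}\label{lm:triangle}
For every $r\in\CP$ we have $\sum_{j=1}^3\phi(\alpha_j,r)\ge\pi$.
\end{lemma}

\begin{proof}
Put $r$ at infinity and call the sum $S$. If $r\notin\overline T$, then $T$ is a bounded Jordan domain with three cusps, whose boundary runs backwards along the $\alpha_j$. The theorem of turning tangents gives $3\pi-S=2\pi$. If $r$ is a vertex of $T$, the arcs are two rays and a half circle, and again $S=\pi$.

In the remaining case, $r$ lies outside the closure of the other triangular region. So the three complementary arcs have sum $\pi$. Also $r$ lies in none of the disks and on at most one of the circles, so the three full circles have sum at least $4\pi$. Hence $S\ge3\pi$.
\end{proof}

\subsection{Winding around a circle}\label{ssec:wind}
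Let $(x_j)_{j\in\Z}$ be a real sequence of period $m$. Set
\[
M(x)=\begin{pmatrix}0&1\\-1&x\end{pmatrix},\qquad h_0=1,\qquad h_j=h_{j-1}M(x_j),\qquad W=h_m,
\]
and
\[
\xi(j+t)=h_j\begin{pmatrix}t-1\\t\end{pmatrix}\qquad(j\in\Z,\ 0\le t\le1).
\]
Then $\xi$ is a continuous path in $\R^2\setminus\{0\}$ which turns strictly clockwise, and $\xi(s+m)=W\xi(s)$. Its projection to $\RP$ runs through the arcs $h_j\alpha_1$ in order.

The path determines a lift of $W$ to the universal cover of $\RP$. Let $\theta\ge0$ be the translation number of this lift, a full circuit counting as $2\pi$. We use two standard facts about translation numbers \cite{Gh}. First, $\theta$ depends continuously on the $x_j$. Second, under any identification of $\RP$ with $\R/2\pi\Z$, the distance traveled in $N$ periods differs from $N\theta$ by at most $2\pi$. Therefore
\begin{equation}\label{eq:wind}
\sum_{j=0}^{Nm-1}|\phi(h_j\alpha_1,r)|\le N\theta+2\pi\qquad\text{for all }r\in\CP.
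\end{equation}
Likewise, on $[0,Nm]$ the path $\xi$ turns through $N\theta/2+O(1)$, and meets a given line through the origin $N\theta/2\pi+O(1)$ times.

\subsection{Representations}
A representation into $\PSL(2,\C)$ is \emph{elementary} if it fixes a point of hyperbolic space or preserves a set of one or two points of $\CP$. It then preserves a probability measure on $\CP$. Conjugation acts freely and properly on the non-elementary representations of the free group $\Gamma=\pi_1(\Sigma\setminus V)$, with quotient the manifold $\sX$. The classes that factor through $\pi_1(\Sigma)$ form a closed submanifold of real dimension $12g-12$, which carries Goldman's complex symplectic form \cite{Go}.

\section{Circle packings with a fixed nerve}\label{sec:nerve}

\subsection{Frames and cross ratios}
Let $\widetilde\sT$ be the lift of $\sT$ to the universal cover of $\Sigma\setminus V$, with its ideal vertices added. Its dual graph is a tree. A \emph{corner at $u$} is a triple $c=(u,v,w)$ listing the vertices of a face counterclockwise. The corners of $\sT$ are the $\Gamma$-orbits of these.

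\begin{defn}
A \emph{packing with nerve $\sT$} is a pair $(\rho,\Delta)$. Here $\rho:\Gamma\to\PSL(2,\C)$ is a representation, and $\Delta$ is a $\rho$-equivariant assignment of disks to the vertices of $\widetilde\sT$ such that adjacent vertices receive tangent disks.
\end{defn}

The \emph{frame} of $c=(u,v,w)$ is the M\"obius map $f_c$ taking the standard triple to $(\Delta(u),\Delta(v),\Delta(w))$. We call $\alpha_c=f_c\alpha_1$ the \emph{arc} of the corner, and $f_cT$ the \emph{interstice} of its face.

Let $w'$ be the third vertex of the face across the edge $e=uv$. The disk $f_c^{-1}\Delta(w')$ is tangent to $\Delta_1$ and $\Delta_2$, so it equals $\Delta_3+x_e$ for some $x_e\in\R$. Writing $H(x)\zeta=x-i-\zeta$, we have
\begin{equation}\label{eq:frames}
f_{(v,w,u)}=f_cR,\qquad f_{(v,u,w')}=f_cH(x_e),\qquad f_c=f_{(u,w',v)}M(x_e).
\end{equation}
The third rule follows from the first two, as $H(x)R=M(x)^{-1}$. Since $H(x)$ is an involution, $x_e$ does not depend on the orientation of $e$. It is the cross ratio of \cite{KMT}, except that we allow it to have any sign.

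Conversely, let $x\in\R^E$. Because the dual graph is a tree, \eqref{eq:frames} determines all the frames from one of them. The disk $f_c\Delta_1$ depends only on the vertex of $c$, since $M(x_e)$ preserves $\Delta_1$. We obtain a packing with holonomy $\rho(\gamma)=f_{\gamma c}f_c^{-1}$. Thus $\R^E$ parametrizes packings up to M\"obius maps.

\subsection{Prescribed angles}
For each $v\in V$ choose a lift, and number its corners $c_j$, $j\in\Z$, counterclockwise. Let $e_j$ be the edge between $c_{j-1}$ and $c_j$. Apply Section~\ref{ssec:wind} to the sequence $x_{e_j}$, with $m$ the valence of $v$. Then $f_{c_j}=f_{c_0}h_j$. We obtain a path $\xi_v$, a \emph{monodromy} $W_v(x)$ and an \emph{angle} $\theta_v(x)$. The element $f_{c_0}W_vf_{c_0}^{-1}$ is the holonomy of a loop around $v$.

\begin{defn}
For $\theta\in(0,\infty)^V$, let $C_v\subset\PSL(2,\R)$ be the conjugacy class of the rotation of $\Delta_1$ through $\theta_v$. Put
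\[
\Pt=\{x\in\R^E:\ \theta_v(x)=\theta_v\text{ and }W_v(x)\in C_v\text{ for all }v\in V\}.
\]
\end{defn}

This is a closed subset of $\R^E$. If $\theta=2\pi(1+\beta)$, the conditions say that the neighbors of each disk close up after winding $1+\beta_v$ times around it. The packing is then defined on the universal cover of $\Sigma$, and $\rho$ factors through $\pi_1(\Sigma)$. As is customary for branched packings, no branch point is marked inside the disk. For $\beta=0$, the disks and interstices glue to a projective surface, and $\Pt$ is the moduli space of \cite{BW} in its cross ratio coordinates; see \cite[Sections 4 and 8]{BW}.

\subsection{The hyperbolic packing}
Given radii $r\in(0,\infty)^V$, realize each face as a hyperbolic triangle in which the edge $uv$ has length $r_u+r_v$. Let $\Theta_v(r)$ be the angle sum at $v$. Developing the disks of radius $r_v$ about the vertices gives a point of $\mathcal P_{\sT,\Theta(r)}$. We recall the proof of the following classical fact \cite{Th}, since our triangulations need not be simplicial.

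\begin{prop}\label{pr:KAT}
A vector $\theta\in(0,\infty)^V$ equals $\Theta(r)$ for some $r$ if and only if it is admissible.
\end{prop}

\begin{proof}
Necessity holds because hyperbolic triangles have angle sum less than $\pi$. For sufficiency, note that the angle $a$ at the corner $(u,v,w)$ satisfies
\[
\sin^2\frac a2=\frac{\sinh r_v\,\sinh r_w}{\sinh(r_u+r_v)\sinh(r_u+r_w)},
\]
so it increases with $r_v$ and $r_w$. For large $L$, the set $K=\{r\in(0,L]^V:\Theta(r)\le\theta\}$ contains the constant vector $L$.

Suppose that a sequence in $K$ converges to a vector which vanishes exactly on $I\neq\emptyset$. The areas of the triangles in $F(I)$ tend to zero, and so do their angles at vertices outside $I$. Then $\sum_I\Theta_v\to\pi|F(I)|$, contrary to \eqref{eq:adm}. So $K$ is compact. At a point of $K$ minimizing $\sum r_v$ we have $\Theta=\theta$, for if $\Theta_v<\theta_v$ we could decrease $r_v$ within $K$.
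\end{proof}

\section{A vanishing theorem}\label{sec:vanish}

Fix a packing $(\rho,\Delta)$ with coordinates $x\in\R^E$. For each $v\in V$ let $Y_v$ be a real quadratic form on $\R^2$ with $Y_v\circ W_v=Y_v$. Attach the number $Y_v(\xi_v(j))$ to the end of $e_j$ at $v$.

\begin{defn}
The family $Y=(Y_v)$ is a \emph{flex} of $x$ if the numbers at the two ends of every edge add up to zero.
\end{defn}

\begin{lemma}\label{lm:flex}
Flexes correspond bijectively to $\rho$-equivariant assignments of velocities to the disks which preserve all tangencies to first order.
\end{lemma}

\begin{proof}
The velocity that $P\in\fsl(2,\C)$ gives to $\Delta_1$ is encoded by the real matrix $\im P$, or equivalently by the quadratic form $\xi\mapsto\det((\im P)\xi,\xi)$. This identifies velocities of $\Delta_1$ with quadratic forms, equivariantly under $\SL(2,\R)$. Reading the velocity at the chosen lift of $v$ in the frame $f_{c_0}$ gives a form $Y_v$. The velocity extends equivariantly to the other lifts exactly when $Y_v\circ W_v=Y_v$.

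In the frame $f_{c_j}$ the form is $Y_v\circ h_j$. If $P$ represents the motion in this frame, then $Y_v(\xi_v(j))=-\im P_{21}$. In the chart $1/\zeta$, the tangency point of $e_j$ is the origin, $\Delta_1$ is the lower half-plane, and the vector field of $P$ has value $P_{21}$ at the origin. So $Y_v(\xi_v(j))$ is the inward normal speed of the circle at the tangency point.

The frames at the two ends of an edge differ by $H(x_e)$, which has derivative $-1$ at the origin of this chart. The two speeds are thus measured in the same unit, and tangency is preserved to first order exactly when their sum is zero.
\end{proof}

\begin{thm}\label{thm:vanish}
Let $Y$ be a flex of $x$. Let $I=\{v:Y_v\ne0\}$, and let $I_0\subset I$ consist of the vertices where $Y_v$ is not definite. Then
\[
\sum_{v\in I_0}\theta_v(x)\ge\pi|F(I)|.
\]
In particular, if $\theta(x)$ is admissible then $Y=0$.
\end{thm}

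\begin{proof}
For $v\in I$, give the corner $c_j$ a weight equal to $\pi$ times the number of zeros of $Y_v\circ\xi_v$ in $[j,j+1]$. Zeros are counted without multiplicity, and a zero at an endpoint counts one half. Other corners get weight zero. A nonzero form vanishes on at most two lines. By Section~\ref{ssec:wind}, the periodic function $Y_v\circ\xi_v$ therefore has at most $\theta_v(x)/\pi$ zeros per period. So the total weight at $v$ is at most $\theta_v(x)$, and it is zero if $v\notin I_0$.

Call an edge \emph{null} if its two numbers vanish. Both ends of any other edge lie in $I$. Consider a face of $F(I)$.
\begin{itemize}
\item If it has no null side, the product of its six numbers is negative. So the two numbers at some corner have opposite signs, and that corner has weight at least $\pi$.
\item If it has sides of both kinds, two of its corners lie between a null side and a non-null side. Each has weight at least $\pi/2$.
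\item If all its sides are null, any of its corners at a vertex of $I$ has weight at least $\pi$.
\end{itemize}
Now apply \eqref{eq:count}.
\end{proof}

\section{The space of circle packings with prescribed angles}\label{sec:manifold}

\begin{prop}\label{pr:manifold}
Let $\theta\in(0,\infty)^V$, and let $n$ be the number of its entries outside $2\pi\Z$. If $x\in\Pt$ has no nonzero flex, then near $x$ the set $\Pt$ is a real analytic submanifold of dimension $6g-6+2n$.
\end{prop}

\begin{proof}
Consider $\mathbf W=(W_v):\R^E\to\PSL(2,\R)^V$. On $\mathbf W^{-1}(\prod C_v)$ the angles are continuous and are fixed modulo $2\pi$. So this set agrees with $\Pt$ near $x$. We show that $\mathbf W$ is transverse to $\prod C_v$ at $x$.

Write covectors at $W_v$ as $\dot W\mapsto\tr(P_v\dot WW_v^{-1})$, with $P_v\in\fsl(2,\R)$. Such a covector annihilates the tangent space of $C_v$ exactly when $P_v$ commutes with $W_v$. Equivalently, the form $Y_v(\xi)=\det(P_v\xi,\xi)$ is $W_v$-invariant. We have $\frac{dM}{dx}M^{-1}=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and the second column of $h_{j-1}$ is $\xi_v(j)$. Hence
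\[
\tr(P_v\dot W_vW_v^{-1})=\sum_{j=1}^m\dot x_{e_j}\,(h_{j-1}^{-1}P_vh_{j-1})_{12}=\sum_{j=1}^m\dot x_{e_j}\,Y_v(\xi_v(j)).
\]
Summing over $v$, we see that a covector conormal to $\prod C_v$ annihilates the image of $d\mathbf W$ exactly when $Y$ is a flex. This proves transversality.

The class $C_v$ has codimension $3$ if $\theta_v\in2\pi\Z$, and codimension $1$ otherwise. So the dimension is $|E|-3|V|+2n=6g-6+2n$.
\end{proof}

Together with Proposition~\ref{pr:KAT} and Theorem~\ref{thm:vanish}, this proves Theorem~\ref{thm:main}(i).

\section{Projective local rigidity}\label{sec:local}

Let $\Omega\subset\R^E$ be the open set on which $\theta(x)$ is admissible. It contains $\Pt$ for every admissible $\theta$, as well as packings with parabolic or hyperbolic monodromy.

\begin{prop}\label{pr:immersion}
The points of $\Omega$ have non-elementary holonomy, and $\Hol:\Omega\to\sX$ is an immersion.
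\end{prop}

\begin{proof}
Suppose that the holonomy of $x\in\Omega$ preserves a probability measure $\nu$. Give the corner $c$ the weight $\int\phi(\alpha_c,r)\,d\nu(r)$. These weights are $\Gamma$-invariant, and by Lemma~\ref{lm:triangle} they add up to at least $\pi$ in each face. Integrate \eqref{eq:wind}, divide by $N$ and let $N\to\infty$: the total weight at $v$ is at most $\theta_v(x)$. This contradicts \eqref{eq:adm} for $I=V$.

Now let $\dot x$ lie in the kernel of $d\Hol$. After applying a path of M\"obius maps, we can represent it by a path of packings with $\dot\rho=0$. By Lemma~\ref{lm:flex} the velocities of the disks form a flex, so by Theorem~\ref{thm:vanish} they vanish. The frames are then stationary, and \eqref{eq:frames} gives $\dot x=0$.
\end{proof}

The next proof uses the two kinds of cochain that appear in \cite{BW}.

\begin{prop}\label{pr:lagr}
If $\theta=2\pi(1+\beta)$ is admissible, the pullback of Goldman's form to $\Pt$ is real.
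\end{prop}

\begin{proof}
Goldman's form is the cup product on $H^1(\Sigma,\Ad\rho)$, with coefficients paired by the trace. Represent one class by a cocycle $Q$ on the dual cell decomposition, and the other by a cocycle $Q'$ on $\sT$. Up to sign, the product is $\sum_{e\in E}\tr(Q(e^*)Q'(e))$.

Take two tangent vectors to $\Pt$, and work on the universal cover of $\Sigma$. For the first, each face has a velocity $\dot f_cf_c^{-1}$. The differences of these across the edges give $Q$. For the second, choose an element $P'(v)\in\fsl(2,\C)$ inducing the velocity of $\Delta(v)$ at one vertex in each orbit. Extend by the rule $P'(\gamma v)=\Ad\rho(\gamma)P'(v)+\dot\rho(\gamma)\rho(\gamma)^{-1}$. Then $P'$ induces the velocity of every disk, and its differences along the edges give $Q'$.

In the frame at an end of $e$, the second rule of \eqref{eq:frames} gives $Q(e^*)=\pm\dot x_e\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. So $e$ contributes $\pm\dot x_eQ'(e)_{21}$. As in Lemma~\ref{lm:flex}, $\im Q'(e)_{21}$ is the relative normal speed of the two circles at their tangency point, which is zero.
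\end{proof}

\section{Projective global rigidity}\label{sec:global}

We now prove Theorem~\ref{thm:compare}. Let $(\rho,\Delta)$ and $(\rho,\Delta')$ be the two packings. Primes refer to the second one.

\subsection{The weights}
For a corner $c$ put $A_c=f_c^{-1}f'_c$. Since the holonomies agree, $A_c$ depends only on the $\Gamma$-orbit of $c$. It lies in $\PSL(2,\R)$ exactly when the vertex of $c$ is outside $I$. It is the identity exactly when the face of $c$ is outside $F(I)$.

If $A_c\ne1$, let $r_1,r_2$ be its fixed points, with multiplicity, and set
\[
\vartheta(c)=\tfrac12\bigl(\phi(r_1)+\phi(r_2)\bigr).
\]
If $A_c=1$, set $\vartheta(c)=0$.

\begin{lemma}\label{lm:faces}
The weights $\vartheta$ vanish at vertices outside $I$, and add up to at least $\pi$ in each face of $F(I)$.
\end{lemma}

\begin{proof}
The fixed points of a nontrivial element of $\PSL(2,\R)$ lie on $\RP$ or are complex conjugate. This gives the first claim. The three corners of a face carry the maps $R^{-j}A_cR^j$, with fixed points $R^{-j}r_1$ and $R^{-j}r_2$. Since $\phi(R^{-j}r)=\phi(\alpha_{j+1},r)$, the second claim follows from Lemma~\ref{lm:triangle}.
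\end{proof}

We also need a correction term on oriented edges. Let $c=(u,v,w)$ and $e=uv$. If $A_c$ is a translation $\zeta\mapsto\zeta+b$ with $b\notin\R$, set
\[
J(u,v)=\arg\frac{b}{b+x'_e-x_e}\in(-\pi,\pi).
\]
Otherwise set $J(u,v)=0$. By \eqref{eq:frames}, the corner $(v,u,w')$ carries the map $H(x_e)A_cH(x'_e)$. So $A_c$ is the translation by $b$ exactly when that map is the translation by $-(b+x'_e-x_e)$. It follows that
\begin{equation}\label{eq:J}
J(v,u)=-J(u,v),\qquad\text{and }J(u,v)=0\text{ unless both $u$ and $v$ lie over $I$}.
\end{equation}

\subsection{The estimate at a vertex}

\begin{lemma}\label{lm:vertex}
Let $v\in I$ have valence $m$, and let $J_j$ be the value of $J$ on $e_j$, oriented away from $v$. Then
\[
\sum_{j=1}^m\bigl(\vartheta(c_j)-J_j\bigr)\le\frac{\theta_v+\theta'_v}{2}.
\]
\end{lemma}

\begin{proof}
Let $A\in\SL(2,\C)$ be a lift of $A_{c_0}$, so that $A_j=h_j^{-1}Ah'_j$ is a lift of $A_{c_j}$. None of these matrices is real, because $v\in I$. Put
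\[
Z(\xi,\eta)=\det(\xi,A\eta),\qquad z(s)=Z\bigl(\xi_v(s),\xi'_v(s)\bigr).
\]
We study $\psi=\arg z$ as a function with values in $\R/\pi\Z$.

\smallskip\noindent\emph{Step 1: the arcs.}
On $[j,j+1]$ we have $z(j+t)=q_j(t-1,t)$, where $q_j(\xi)=\det(\xi,A_j\xi)$. This nonzero quadratic form is a product of two linear forms, which vanish at the fixed points of $A_j$. A factor with root in $\RP$ has constant argument modulo $\pi$. By \eqref{eq:phi}, the argument of a factor with root $r\notin\RP$ changes by $-\phi(r)/2$. So $\psi$ extends continuously to $[j,j+1]$, and changes there by $-\vartheta(c_j)$.

\smallskip\noindent\emph{Step 2: the tangency points.}
The two one-sided limits of $\psi$ at $j$ agree if $z(j)\ne0$. If $z(j)=0$, then $A_j=\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$. Write $x=x_{e_j}$ and $x'=x'_{e_j}$. For $0\le t\le1$ we have $h_j^{-1}\xi_v(j-t)=(t-1-xt,\,-t)$, and similarly for $\xi_v'$. Therefore
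\begin{align*}
z(j+t)&=(a-a^{-1})\,t(1-t)-b\,t^2,\\
z(j-t)&=-(a-a^{-1})\,t(1-t)-(b+ax'-a^{-1}x)\,t^2.
\end{align*}
If $a\ne\pm1$, the limits agree again. Otherwise, since the sign of $A$ does not affect $\psi$, we may take $a=1$. Then $A_j$ is the translation by $b\notin\R$, and $\psi$ jumps from $\arg(b+x'-x)$ to $\arg b$. Bridge this jump by following the argument along the horizontal segment from $b+x'-x$ to $b$. The bridge contributes $J_j$, and it avoids $0\in\R/\pi\Z$.

We obtain a continuous path in $\R/\pi\Z$. Its total change over $N$ periods is
\[
\Psi_N=-N\sum_{j=1}^m\bigl(\vartheta(c_j)-J_j\bigr).
\]
It remains to prove that $|\Psi_N|\le N(\theta_v+\theta'_v)/2+O(1)$ as $N\to\infty$.

\smallskip\noindent\emph{Step 3: the bound.}
Suppose first that $Z(\xi,\eta)\ne0$ for all nonzero $\xi,\eta\in\R^2$. Then there are no bridges. With either variable fixed, $Z$ is a real linear isomorphism $\R^2\to\C$ in the other. So on the torus of pairs of unit vectors, $Z/|Z|$ has degree $\pm1$ in each variable. A continuous argument of $Z$ therefore differs from $\pm\arg\xi\pm\arg\eta$ by a bounded function. The bound follows from Section~\ref{ssec:wind}.

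Otherwise $A$ sends a point of $\RP$ into $\RP$. Multiplying on both sides by elements of $\SL(2,\R)$ then makes $A$ upper triangular, with diagonal entries $a,a^{-1}$, say. So the nonzero real matrix $B=\im A$ satisfies $\det B=\im(a)\im(a^{-1})\le0$. We count the zeros of
\[
\im z=\det(\xi_v,B\xi'_v).
\]
If $\det B<0$, the vectors $\xi_v$ and $B\xi'_v$ turn strictly monotonically in opposite directions, and the zeros occur when they are parallel. If $\det B=0$, then $\im z=\ell(\xi_v)\,\ell'(\xi'_v)$ for two nonzero linear forms $\ell,\ell'$. In both cases, Section~\ref{ssec:wind} gives at most $N(\theta_v+\theta'_v)/2\pi+O(1)$ zeros in $N$ periods.

Our path can pass through $0\in\R/\pi\Z$ only at these zeros. So its net change on each complementary interval is at most $\pi$ in absolute value. This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Add the inequalities of Lemma~\ref{lm:vertex} over $v\in I$. The correction terms cancel by \eqref{eq:J}. By Lemma~\ref{lm:faces} and \eqref{eq:count}, the weights add up to at least $\pi|F(I)|$.
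\end{proof}

\begin{cor}\label{cor:inj}
The map $\Hol:\Omega\to\sX$ is injective.
\end{cor}

\begin{proof}
Represent two points with conjugate holonomies by packings with the same representation. The average of their angle vectors is admissible, so Theorem~\ref{thm:compare} forces $I=\emptyset$.
\end{proof}

\section{Properness}\label{sec:proper}

\begin{prop}\label{pr:proper}
Let $(\rho^k,\Delta^k)$ be packings with coordinates $x^k$. Suppose that $\rho^k$ converges to a representation, and that $\theta(x^k)$ converges to an admissible vector $\theta$. Then $x^k$ has a convergent subsequence.
\end{prop}

\begin{proof}
Pass to a subsequence along which every frame $f^k_c$ converges to some $f_c$ in the projective space of nonzero $2\times2$ matrices. By the first rule of \eqref{eq:frames}, the rank of $f_c$ depends only on the face of $c$. Call the face \emph{degenerate} if this rank is one. If no face is degenerate, then $x^k$ converges by \eqref{eq:frames}.

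For a corner of a degenerate face, let $r_c,a_c\in\CP$ be the kernel and image of $f_c$. Then $f^k_c\to a_c$ locally uniformly off $r_c$, and $(f^k_c)^{-1}\to r_c$ off $a_c$. Give $c$ the weight $\phi(r_c)$, and give all other corners weight zero. Since $\rho^k$ converges, degeneracy and the points $r_c$ are $\Gamma$-invariant.

Let $I\subset V$ consist of the vertices having a corner $c$ in a degenerate face with $r_c\notin\RP$. The weights vanish outside $I$. The kernels at the three corners of a degenerate face are $R^{-j}r_c$, so by Lemma~\ref{lm:triangle} its weights add up to at least $\pi$. In particular it belongs to $F(I)$. Conversely, at a vertex over $I$ the circle $f^k_c(\RP)$ shrinks to a point, so every face at that vertex is degenerate. Thus $F(I)$ is the set of degenerate faces.

Let $v\in I$, and choose $q\in\CP$ different from all the points $a_{c_j}$ at $v$. Lower semicontinuity of $|\phi|$ and \eqref{eq:wind} give
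\[
\sum_{j=0}^{Nm-1}\phi(r_{c_j})\le\liminf_{k\to\infty}\sum_{j=0}^{Nm-1}\bigl|\phi\bigl((f^k_{c_j})^{-1}q\bigr)\bigr|\le N\theta_v+2\pi.
\]
Dividing by $N$ and letting $N\to\infty$ bounds the total weight at $v$ by $\theta_v$. By \eqref{eq:count} and \eqref{eq:adm}, $I$ is empty, so no face is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:manifold}. A convergent sequence in $\sX$ has convergent representatives, and $\Pt$ is closed in $\R^E$. So Proposition~\ref{pr:proper} shows that $\Hol$ is proper on $\Pt$. Proposition~\ref{pr:immersion} and Corollary~\ref{cor:inj} give the rest of (ii), and also (iii). Part (iv) follows from (ii), Proposition~\ref{pr:lagr} and the dimension in (i).
\end{proof}

\section{The boundary of the admissible range}\label{sec:sharp}

\subsection{Total branching $2g-2$}
We prove Theorem~\ref{thm:sharp}(a), first in genus two. Let $\Sigma$ be a double cover of an equilaterally triangulated flat torus, branched over two vertices. Let $\omega$ be the pullback of $d\zeta$.

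The hyperelliptic involution $\sigma$ satisfies $\sigma^*\omega=-\omega$ and exchanges the two zeros of $\omega$. It therefore preserves the equilateral triangulation. After subdividing into smaller equilateral triangles, we obtain a simplicial triangulation $\sT$ having the six fixed points of $\sigma$ among its vertices.

Let $\theta_v$ be $\pi/3$ times the valence of $v$, so that $\theta=2\pi(1+\beta)$ with $|\beta|=2$. If $\emptyset\neq I\ne V$, some face of $F(I)$ has a vertex outside $I$, so \eqref{eq:adm} holds for $I$. Let $x^0\in\Pt$ be the packing by equal disks.

\smallskip\noindent\emph{Step 1: affine packings.}
Let $p\in H^1(\Sigma,\R)$. Consider functions $u$ on the vertices of the universal cover of $\Sigma$ with $u(\gamma v)=u(v)+p(\gamma)$. The radii $e^{u(v)}$ define Euclidean triangles, whose angle sums $\Theta_v(u)$ add up to $\pi|F|=\sum\theta_v$. Each angle is scale invariant and has positive derivative in the other two radii. Hence
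\begin{equation}\label{eq:laplace}
\dot\Theta_v=\sum_{w\sim v}k_{vw}\bigl(\dot u(w)-\dot u(v)\bigr),\qquad k_{vw}>0.
\end{equation}
By the maximum principle, the only periodic functions in the kernel of \eqref{eq:laplace} are the constants. For the same reason, $\Theta(u)=\theta$ has at most one solution for given $p$, up to a constant. The implicit function theorem provides a solution for all small $p$, depending smoothly on $p$.

Developing it gives $x(p)\in\Pt$, with $x(0)=x^0$ and with holonomy
\[
\rho_p(\gamma)\zeta=\lambda_p(\gamma)\zeta+t_p(\gamma),\qquad|\lambda_p|=e^p,\quad\lambda_0=1,\quad t_0=[\omega].
\]
Since $\sigma$ acts as $-1$ on cohomology, $\sigma x(p)=x(-p)$.

\smallskip\noindent\emph{Step 2: breaking the symmetry.}
Choose $p_1$ outside the plane $\{\re(a[\omega]):a\in\C\}$ in $H^1(\Sigma,\R)\cong\R^4$, and let $p=\varepsilon p_1$. The commutator of $\rho_p(\gamma)$ and $\rho_p(\delta)$ is the translation by
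\[
(\lambda_p(\gamma)-1)\,t_p(\delta)-(\lambda_p(\delta)-1)\,t_p(\gamma).
\]
If its derivative at $\varepsilon=0$ vanished for all $\gamma,\delta$, then $\dot\lambda$ would be a multiple of $[\omega]$. This is impossible, as $p_1=\re\dot\lambda$.

So for small $\varepsilon\ne0$, which we now assume, the image of $\rho_p$ contains a nontrivial translation and a loxodromic element. Its only invariant probability measure is the point mass at $\infty$, and it centralizes no nonzero element of $\fsl(2,\C)$. A conjugacy between $\rho_p$ and $\rho_{-p}$ would fix $\infty$, and so force $p=-p$. Therefore $\sigma x(p)\ne x(p)$.

\smallskip\noindent\emph{Step 3: $x(p)$ is a smooth point.}
A flex of $x(p)$ moves the Euclidean centers and radii equivariantly, preserving tangencies to first order. The variations of the angles around a center telescope to zero. So the periodic function $\dot u$ lies in the kernel of \eqref{eq:laplace}, and is constant. Each triangle of centers then moves by an infinitesimal similarity, and adjacent triangles move by the same one. This similarity is centralized by $\rho_p$, so it vanishes. By Proposition~\ref{pr:manifold}, $\Pt$ is a manifold of dimension $6$ near $x(p)$.

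\smallskip\noindent\emph{Step 4: $x^0$ is not a smooth point.}
The packing $x^0$ descends to the triangulated sphere $\Sigma/\sigma$. There it has six angles equal to $\pi$, and the others lie in $2\pi\Z$. Every angle is still $\pi/3$ times the valence. So for a nonzero flex, Theorem~\ref{thm:vanish} would force $I_0$ to contain every vertex. But a nonzero form invariant under an elliptic element is definite. Hence there is no nonzero flex.

Apply Proposition~\ref{pr:manifold} with $g=0$ and $n=6$, and lift to $\Sigma$. We obtain a $6$-dimensional submanifold $\mathcal S\subset\Pt$ through $x^0$, consisting of $\sigma$-invariant points. If $\Pt$ were a submanifold near $x^0$, it would have dimension $6$ by Step 3, and so would coincide with $\mathcal S$ near $x^0$. This contradicts Step 2.

\smallskip\noindent\emph{Step 5: two packings with one holonomy.}
Fix $p$ as in Step 2. Suppose that points $x^k\in\Pt$ converge to $x(p)$ and have elementary holonomies $\rho^k\to\rho_p$. Their invariant probability measures converge to the point mass at $\infty$. Take $\gamma$ with $\rho_p(\gamma)$ loxodromic. For large $k$, the invariant measure is carried by the two fixed points of $\rho^k(\gamma)$, and the one near $\infty$ has mass greater than $1/2$. That point is therefore fixed by $\rho^k$.

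Move it to $\infty$ by a M\"obius map tending to the identity. For large $k$, the disks and interstices in a fundamental domain are bounded, hence all are. By the uniqueness in Step 1, $x^k=x(p^k)$ with $p^k\to p$.

Thus, near $x(p)$, the packings with elementary holonomy lie in a smooth family with four parameters. By Step 3 there is a point $x\in\Pt$ near $x(p)$ with non-elementary holonomy and with $\sigma x\ne x$. Its holonomy is a deformation of the translation representation $\rho_0$, so it lifts to $\SL(2,\C)$. In genus two, the hyperelliptic involution fixes the conjugacy class of every irreducible representation of $\pi_1(\Sigma)$ into $\SL(2,\C)$ \cite[Chapter 2]{HL}. Hence $\Hol(\sigma x)=\Hol(x)$.

\smallskip\noindent\emph{Step 6: higher genus.}
Lift everything to an unbranched cyclic cover of degree $g-1$. It has genus $g$ and $|\beta|=2g-2$, and \eqref{eq:adm} holds for $I\neq V$ as before. The lifts of $x$ and $\sigma x$ are distinct and have the same non-elementary holonomy. The genus two moduli space is the fixed set of the deck group in the new one. The fixed set of a finite group acting smoothly on a manifold is a submanifold, so Step 4 shows that the new moduli space is not a submanifold. \qed

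\subsection{Equality at one vertex}
We prove Theorem~\ref{thm:sharp}(b). Start with a simplicial triangulation of a closed oriented surface with all valences $13$, obtained as a quotient of the regular tessellation of the hyperbolic plane. Pack it by equal disks. Lift the packing to a double cover branched over two non-adjacent vertices, and let $a$ be one of the two ramification points. The holonomy has the same image as before, so it is non-elementary. Two opposite neighbors $b_1,b_2$ of $a$ develop to the same disk.

Cut the surface along the path $b_1ab_2$, so that $a$ splits into $a_1$ and $a_2$. Fill the resulting quadrilateral with four triangles around a new vertex $o$. This gives a simplicial triangulation $\sT$. Let $a_1$ and $a_2$ keep the disk of $a$. Give $o$ any disk tangent to $\Delta(a)$ and to $\Delta(b_1)=\Delta(b_2)$, and extend equivariantly.

In a chart where these two disks are $\Delta_1$ and $\Delta_2$, the choices are $\Delta_3+t$ with $t\in\R$. The cross ratios of the four sides of the quadrilateral change by $\pm t$, and the others are constant. We obtain a line in $\R^E$ with constant holonomy.

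The four new faces carry the same three disks, with alternating cyclic orders. So two consecutive new corners at a vertex have complementary arcs, and together contribute one full turn. Hence the angle is $4\pi$ at $o,a_1,a_2,b_1,b_2$ and at the second ramification point, and $2\pi$ elsewhere. The line lies in the corresponding space $\Pt$.

Finally, let each old face give $\pi/3$ to each of its vertices, and let each new face give $\pi$ to $o$. Then $o$ receives exactly $\theta_o=4\pi$. Every other vertex $v$ receives at least $13\pi/3>\theta_v$. A set $I$ receives at most $\pi|F(I)|$ in total, so \eqref{eq:adm} holds unless $I=\{o\}$. In that case both sides equal $4\pi$. \qed

\end{document}
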